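\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{{\mathsf T}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf Higher symmetries and conservation laws\\ of hydrodynamic-type systems\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We study generalized symmetries and local conservation laws of arbitrary order for analytic strictly hyperbolic hydrodynamic-type systems with any number of components.
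A system with at most two linearly degenerate fields that admits one nondegenerate symmetry of order greater than one is proved to possess Riemann invariants and to be semi-Hamiltonian.
For genuinely nonlinear systems, one nondegenerate higher conservation law has the same effect.
We then describe all generalized symmetries, cosymmetries and local conservation laws of an arbitrary semi-Hamiltonian system.
In the variables of the generalized hodograph method, symmetries and cosymmetries are affine and conservation laws are quadratic, apart from explicit families attached to characteristic integrals.
It follows that one higher symmetry of such a system yields a local recursion operator and infinitely many higher symmetries.
Finally, we classify the systems with at most two linearly degenerate fields that have a nondegenerate symmetry of order $m\geqslant2$.
They correspond to solutions of the first flows of the matrix Gelfand--Dickey hierarchy of order~$m$.
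}\par\vspace{3mm}

\section{Introduction}

A hydrodynamic-type system in two independent variables is an evolution system
\begin{gather}\label{eq:System}
u_t+A(u)u_x=0,\qquad u=(u^1,\dots,u^n).
\end{gather}
We always assume that it is strictly hyperbolic, so the eigenvalues $V^1,\dots,V^n$ of~$A$ are real and distinct.
The system is called \emph{semi-Hamiltonian} if a change of dependent variables brings it to the diagonal form
\begin{gather}\label{eq:Diagonal}
r^i_t+V^i(r)r^i_x=0,\qquad i=1,\dots,n,
\end{gather}
and the functions $\Gamma_{ij}=\p_jV^i/(V^j-V^i)$ satisfy $\p_k\Gamma_{ij}=\p_j\Gamma_{ik}$ for distinct $i,j,k$.
Here $\p_j$ is the derivative with respect to the Riemann invariant~$r^j$. There is no summation over repeated indices.

Semi-Hamiltonian systems are integrable by Tsarev's generalized hodograph method~\cite{Tsarev1991}.
They can be recognized by their large supply of \emph{hydrodynamic} symmetries $u_\tau=W(u)u_x$ and conserved densities $\rho(u)$ \cite{PSS,Sevennec,Tsarev1991}.
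Recently Bolsinov, Konyaev and Matveev proved that $n$ independent commuting hydrodynamic symmetries force the existence of Riemann invariants~\cite{BKM}; see also~\cite{AL}.
They ask in \cite[Section~9.4]{BKMProblems} which conditions on a system guarantee this kind of integrability.

For dispersive equations, the standard test of integrability is the existence of a \emph{higher} symmetry or conservation law~\cite{MSS}.
For systems~\eqref{eq:System} such objects are understood mainly in low orders and in special classes.
Verosky found them in gas dynamics~\cite{Verosky}.
Teshukov and Sheftel constructed recursion operators of orders one and two for certain semi-Hamiltonian systems and obtained higher symmetries from them \cite{Sheftel,Teshukov}.
Doyle described the first-order conserved densities of semi-Hamiltonian systems and showed that a linearly degenerate field produces densities of arbitrarily high order~\cite{Doyle}.
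Dubrovin, Liu and Zhang proved that a genuinely nonlinear semi-Hamiltonian system has no higher symmetries or conservation laws that are \emph{polynomial} in derivatives \cite[Appendix~A]{DLZ}. The examples just mentioned are not polynomial in that case.
Without Riemann invariants, the closest result known to us is Ferapontov's study of three-component Hamiltonian systems with higher conserved densities~\cite{Ferapontov1993}.

Answers covering all orders have been obtained for individual models.
Opanasenko, Bihlo, Popovych and Sergyeyev~\cite{OBPS1} considered the isothermal no-slip drift flux model, which is the system~\eqref{eq:Diagonal} with
\begin{gather}\label{eq:Drift}
V^1=r^1+r^2+1,\qquad V^2=r^1+r^2-1,\qquad V^3=r^1+r^2.
\end{gather}
They conjectured the form of all its generalized symmetries and conservation laws, and they proved these conjectures in~\cite{OBPS2}.
Their proof rests on a closed two-component subsystem that is linearized by a point transformation. A general system has no such subsystem.
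They also remarked that hydrodynamic-type systems commonly have no higher symmetries.

These works lead to three questions, which we address for an arbitrary number of components.
\begin{enumerate}\itemsep=0ex
\item \emph{What does one higher symmetry or conservation law imply?}
If at most two fields are linearly degenerate, a nondegenerate higher symmetry makes the system semi-Hamiltonian (Theorem~\ref{thm:OneSym}), and the number two is sharp.
For genuinely nonlinear systems so does a nondegenerate higher conservation law (Theorem~\ref{thm:OneCL}).
Neither Riemann invariants nor a Hamiltonian structure are assumed.
\item \emph{What are all the symmetries and conservation laws of an integrable system?}
Theorems~\ref{thm:AllSym} and~\ref{thm:AllCL} describe them for every semi-Hamiltonian system in terms of linear differential operators acting on Tsarev's linear system.
\item \emph{Which systems have higher symmetries?}
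Theorem~\ref{thm:Classification} constructs all systems with at most two linearly degenerate fields that have a nondegenerate symmetry of a given order.
\end{enumerate}

Several of our tools are classical.
We use Lax's formal oscillatory solutions~\cite{Lax} and the idea of Zakharov and Schulman that additional symmetries and integrals constrain resonant wave interactions~\cite{ZS}.
We also use formal Baker--Akhiezer functions and Lax equations~\cite{Dickey,Wilson}.
Operators that turn characteristic integrals into symmetries come from the theory of Liouville-type equations~\cite{ZhS}.

The paper has the following structure.
Section~\ref{sec:Prelim} fixes the notation.
Sections~\ref{sec:OneSym} and~\ref{sec:OneCL} answer the first question.
In Section~\ref{sec:Hodograph} we transfer symmetries and cosymmetries to the linear systems of the generalized hodograph method.
They are described in Section~\ref{sec:AllSym}, and conservation laws are described in Section~\ref{sec:AllCL}.
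Section~\ref{sec:Classification} contains the classification, and Section~\ref{sec:Conclusions} lists the cases that remain open.

\section{Preliminaries}\label{sec:Prelim}

All functions are real analytic.
A \emph{differential function} is a function of $t,x,u,u_1,\dots,u_m$, where $u_k=\p_x^ku$, defined on a nonempty connected open set.
No polynomiality, homogeneity or translation invariance is required.
All assertions are local: we pass to a smaller open set whenever convenient, and so we may divide by any function that is not identically zero.
When an object of minimal order is chosen, the minimum is taken over all such smaller sets.

Let $e_a$ be eigenvector fields of~$A$ and let $e^a$ be the dual coframe.
We write $\p_v$ for the derivative along a vector~$v$ and put
\[
\p_a=\p_{e_a},\qquad p^a=e^a(u_x),\qquad \B_a=\D_t+V^a\D_x,
\]
where $\D_t$ and $\D_x$ are the total derivatives.
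The $a$th field is \emph{linearly degenerate} if $\p_aV^a\equiv0$, and \emph{genuinely nonlinear} otherwise.
A system is genuinely nonlinear if all its fields are.

For distinct $i,j,k$ put $K^i_{jk}=e^i([e_j,e_k])$.
By the Frobenius theorem, Riemann invariants exist if and only if all $K^i_{jk}$ vanish.
In that case we take $u=r$ and $e_a=\p/\p r^a$, write $V^i_j=\p_jV^i$, and put
\[
T^i_{jk}=\p_k\Gamma_{ij}+\Gamma_{ij}\Gamma_{ik}-\Gamma_{ij}\Gamma_{jk}-\Gamma_{ik}\Gamma_{kj}.
\]
Differentiating $V^i_j=(V^j-V^i)\Gamma_{ij}$ gives
\begin{gather}\label{eq:T}
V^i_{jk}+V^i_j\Gamma_{ik}+V^i_k\Gamma_{ij}+(V^i-V^k)\Gamma_{ij}\Gamma_{jk}+(V^i-V^j)\Gamma_{ik}\Gamma_{kj}=(V^j-V^i)T^i_{jk}.
\end{gather}
The left-hand side is symmetric in $j,k$, and $T^i_{jk}-T^i_{kj}=\p_k\Gamma_{ij}-\p_j\Gamma_{ik}$.
Hence $T^i_{jk}=0$ is equivalent to $\p_k\Gamma_{ij}=\p_j\Gamma_{ik}$.
We call a triple of fields \emph{resonant} if, for some ordering $(i,j,k)$ of it, either $K^i_{jk}\not\equiv0$, or the system is diagonalizable and $T^i_{jk}\not\equiv0$.
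A system is semi-Hamiltonian if and only if it has no resonant triples.

Put $\Delta=u_t+Au_x$ and denote Fr\'echet derivatives by primes.
Thus $\Delta'=\D_t+A\D_x+C$, where $Cv=(\p_vA)u_x$.
A vector~$F$ of differential functions is a \emph{symmetry}, and a covector~$\gamma$ is a \emph{cosymmetry}, if, respectively,
\begin{gather}\label{eq:Det}
\Delta'F=F'\Delta,\qquad \Delta'^\dagger\gamma=-\gamma'\Delta
\end{gather}
for all functions $u(t,x)$.
A \emph{conservation law} is a form $\omega=\rho\,\dd x-\sigma\,\dd t$ that is closed on solutions, taken modulo total differentials of differential functions.
Its characteristic $\delta\rho/\delta u$ is a cosymmetry, and it vanishes exactly when the conservation law is trivial~\cite{Olver}.

We will repeatedly use two observations.
\begin{itemize}\itemsep=0ex
\item[(O1)] If $g$ has order $s\geqslant1$ and $\B_ag$ has order at most~$s$, then $\p g/\p u_s$ is a multiple of~$e^a$. Indeed, the coefficient of $u_{s+1}$ in $\B_ag$ is $(\p g/\p u_s)(V^a-A)$.
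\item[(O2)] If $g=g(t,x,u)$, then $\B_ag=g_t+V^ag_x+\sum_j(V^a-V^j)p^j\p_jg$ does not involve~$p^a$.
\end{itemize}

\begin{lemma}\label{lem:Leading}
Let $F$ be a symmetry and let $\gamma$ be a cosymmetry, each of order $m\geqslant2$. Then
\begin{gather}
\frac{\p F}{\p u_m}=\sum_af_a\,e_a\otimes e^a,\qquad \B_af_a=mf_a\D_xV^a,\label{eq:f}\\
\frac{\p\gamma}{\p u_m}=\sum_ah_a\,e^a\otimes e^a,\qquad \B_ah_a=\lambda_ah_a,\quad
\lambda_a=(m-1)\D_xV^a+2e^a(Ce_a+\B_ae_a).\label{eq:h}
\end{gather}
The function $\lambda_a$ is linear in~$u_x$, and its coefficient of~$p^a$ is $(m+1)\p_aV^a$.
\end{lemma}

\begin{proof}
Varying~\eqref{eq:Det} at a solution shows that $\Delta'F'-F'\Delta'$ and $\Delta'^\dagger\gamma'+\gamma'\Delta'$ have order at most one.
Put $F_k=\p F/\p u_k$ and $G_k=\p\gamma/\p u_k$.
The coefficients of $\D_x^{m+1}$ give $AF_m=F_mA$ and $A^\T G_m=G_mA$, so both matrices are diagonal in the eigenframe.
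The coefficients of~$\D_x^m$ give
\begin{gather*}
\D_tF_m+A\D_xF_m-mF_m\D_xA+[C,F_m]+[A,F_{m-1}]=0,\\
\D_tG_m+A^\T\D_xG_m+(\D_xA-C)^\T G_m-G_m(m\D_xA+C)+A^\T G_{m-1}-G_{m-1}A=0.
\end{gather*}
Their $(a,a)$ entries in the eigenframe are the stated equations.
The last claim follows from (O2) and $e^a((\p_aA)e_a)=\p_aV^a$.
\end{proof}

A symmetry or cosymmetry is called \emph{higher} if its order is at least two.
The $a$th field is \emph{active} for it if $f_a\ne0$, respectively $h_a\ne0$.
It is \emph{nondegenerate} if all fields are active, that is, if its leading matrix is invertible.
We apply the same terms to a conservation law through its characteristic.

\section{Integrability from one higher symmetry}\label{sec:OneSym}

The idea is to let a wave of the $j$th family interact with a wave of the $k$th family.
In a resonant triple, the wave that they generate has a pole, and we compute the action of a symmetry on this pole in two ways.

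Fix distinct $i,j,k$, a solution $u(t,x)$ and a point~$o$ of the $(t,x)$-plane.
Choose functions $S$ and~$\tilde S$ with $\B_jS=\B_k\tilde S=0$ and put
\[
\xi=S_x,\qquad \zeta=\tilde S_x,\qquad L_a=(V^a-V^j)\xi+(V^a-V^k)\zeta,\qquad L=L_i.
\]
Since $S$ and $\tilde S$ are arbitrary on a line $t=\mathrm{const}$, we can arrange that $L\not\equiv0$ and
\begin{gather}\label{eq:AtO}
\xi=V^i-V^k,\qquad \zeta=V^j-V^i\qquad\text{at }o.
\end{gather}
Then $L_a=(V^a-V^i)(V^j-V^k)$ at~$o$. Thus $L(o)=0$ and $L_a(o)\ne0$ for $a\ne i$.

We use formal series $\phi=e^{zS}\sum_{l\leqslant d}\phi_lz^l$ and write $\phi=O(z^d)$; the function~$S$ is the \emph{phase}.
A coefficient is \emph{regular} if it is analytic at~$o$.
On series with phase $S+\tilde S$ and meromorphic coefficients, the leading term of~$\Delta'$ is $z\diag(L_a)$.
Hence $\Delta'$ is bijective on such series and raises the degree in~$z$ by exactly one.

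We treat two settings at once:
\begin{gather*}
\nu=0,\quad \kappa=(V^i-V^k)(V^j-V^i)K^i_{jk}\qquad\text{for a general system},\\
\nu=1,\quad \kappa=(V^i-V^j)\,p^i\,T^i_{jk}\qquad\text{for a system in Riemann invariants}.
\end{gather*}

\begin{lemma}\label{lem:Pole}
Let $\phi=O(z^d)$ and $\psi=O(z^{\tilde d})$ have phases $S$ and~$\tilde S$ and regular coefficients.
Suppose that $\Delta'\phi=O(z^{d-1})$ and $\Delta'\psi=O(z^{\tilde d-1})$, so that $\phi_d=\alpha e_j$ and $\psi_{\tilde d}=\beta e_k$.
Let $\chi$ be the series with phase $S+\tilde S$ that solves $\Delta'\chi+\Delta''(\phi,\psi)=0$, and put $q=d+\tilde d$.
Then $\chi=O(z^q)$, the coefficients $\chi_l$ with $l>q-\nu$ are regular, $L\chi_{q-\nu}$ is regular, and
\[
L\chi_{q-\nu}=\kappa\alpha\beta\,e_i\qquad\text{at }o.
\]
\end{lemma}

\begin{proof}
We have $\Delta''(\phi,\psi)=(\p_\phi A)\psi_x+(\p_\psi A)\phi_x+(\p_\phi\p_\psi A)u_x=O(z^{q+1})$.
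Hence $\chi=O(z^q)$ and
\[
L_a\chi^a_q=-\alpha\beta\,e^a\big(\zeta(\p_jA)e_k+\xi(\p_kA)e_j\big).
\]
The components with $a\ne i$ are regular.
Differentiating $Ae_k=V^ke_k$ gives $e^i((\p_jA)e_k)=(V^k-V^i)e^i(\p_je_k)$, and similarly with $j$ and~$k$ interchanged.
Together with~\eqref{eq:AtO}, this proves the lemma for $\nu=0$.

In Riemann invariants, the same formula gives
\[
\chi^j_q=\alpha\beta\,\Gamma_{jk}\,\xi/\zeta,\qquad \chi^k_q=\alpha\beta\,\Gamma_{kj}\,\zeta/\xi,\qquad \chi^a_q=0\quad\text{for }a\ne j,k.
\]
Thus $\chi_q$ is regular, and so are all $L_a\chi^a_{q-1}$.
The $i$th component of $\Delta'\phi$ is $\B_i\phi^i+p^i\p_\phi V^i$.
Its coefficient of~$z^d$ vanishes, which gives $\xi\phi^i_{d-1}=p^i\Gamma_{ij}\alpha$.
Similarly $\zeta\psi^i_{\tilde d-1}=p^i\Gamma_{ik}\beta$.
The coefficient of $z^q$ in the $i$th equation for~$\chi$ now reads
\[
L\chi^i_{q-1}=-p^i\alpha\beta\Big(V^i_{jk}+V^i_j\Gamma_{ik}+V^i_k\Gamma_{ij}+V^i_j\Gamma_{jk}\frac\xi\zeta+V^i_k\Gamma_{kj}\frac\zeta\xi\Big).
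\]
By~\eqref{eq:AtO}, the expression in parentheses coincides at~$o$ with the left-hand side of~\eqref{eq:T}.
\end{proof}

From now on, $\phi$ and $\psi$ are formal solutions of $\Delta'\phi=\Delta'\psi=0$ with regular coefficients, $d=\tilde d=0$ and $\alpha(o)\beta(o)\ne0$.
They exist by the usual recursion of geometric optics~\cite{Lax}: at each step the $e_j$-component of~$\phi_l$ is found from a linear transport equation, and its other components are found algebraically.
Let $\chi$ be the corresponding series from Lemma~\ref{lem:Pole}.
Then $u+\epsilon\phi+\tilde\epsilon\psi+\epsilon\tilde\epsilon\chi$ is a formal solution of~\eqref{eq:System} modulo $\epsilon^2$ and~$\tilde\epsilon^2$.

\begin{proposition}\label{pro:Resonance}
Let $F$ be a symmetry of order $m\geqslant2$ and let $\{i,j,k\}$ be a resonant triple.
Then the triple contains either no active fields or at least two, and each of its active fields is linearly degenerate.
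\end{proposition}

\begin{proof}
Order the triple so that $\kappa\not\equiv0$, with $\nu=1$ if the system is diagonalizable and $\nu=0$ otherwise.
Choose $u$ and~$o$ with $\kappa(o)\ne0$. Put
\[
\dot\phi=F'\phi,\qquad \dot\psi=F'\psi,\qquad \dot\chi=F'\chi+F''(\phi,\psi).
\]
Substituting the formal solution into $\Delta'F=F'\Delta$, we get
\begin{gather*}
\Delta'\dot\phi=-\Delta''(F,\phi),\qquad \Delta'\dot\psi=-\Delta''(F,\psi),\\
\Delta'\dot\chi+\Delta''(\dot\phi,\psi)+\Delta''(\phi,\dot\psi)=-\Delta''(F,\chi)-\Delta'''(F,\phi,\psi).
\end{gather*}
Each term on the right-hand sides contains at most one derivative of its arguments, so all three right-hand sides are $O(z)$.
The series $\dot\phi$ and $\dot\psi$ are $O(z^m)$, with leading coefficients $f_j\xi^m\alpha e_j$ and $f_k\zeta^m\beta e_k$.
Since $m\geqslant2$, Lemma~\ref{lem:Pole} applies to the pairs $(\dot\phi,\psi)$ and $(\phi,\dot\psi)$.
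The series $\dot\chi$ is the sum of the two series that it provides and of a series that is $O(1)$.
As $m-\nu\geqslant1$, we obtain
\[
L\dot\chi_{m-\nu}=(f_j\xi^m+f_k\zeta^m)\,\kappa\alpha\beta\,e_i\qquad\text{at }o.
\]
On the other hand, all coefficients of $F''(\phi,\psi)$ are regular.
The coefficient of $z^{m-\nu}$ in $F'\chi$ equals $(\xi+\zeta)^m(\p F/\p u_m)\chi_{-\nu}$ up to regular terms.
Hence $L\dot\chi_{m-\nu}=f_i(\xi+\zeta)^m\kappa\alpha\beta\,e_i$ at~$o$.
The jet of~$u$ at~$o$ ranges over an open set, so we have the identity
\begin{gather}\label{eq:Resonance}
f_i\,(V^j-V^k)^m=f_j\,(V^i-V^k)^m+f_k\,(V^j-V^i)^m.
\end{gather}
In particular, the triple cannot have exactly one active field.

Let $s$ be the largest of the orders of $f_i$, $f_j$ and~$f_k$, and suppose that $s\geqslant1$.
By~\eqref{eq:f} and~(O1), $\p f_a/\p u_s$ is a multiple of~$e^a$ for $a=i,j,k$.
Differentiating~\eqref{eq:Resonance} with respect to~$u_s$ shows that all three multiples vanish, which is a contradiction.
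Thus $f_a=f_a(t,x,u)$.
By~(O2), the coefficient of $p^a$ in~\eqref{eq:f} then gives $f_a\p_aV^a=0$.
\end{proof}

\begin{theorem}\label{thm:OneSym}
A strictly hyperbolic system~\eqref{eq:System} possesses Riemann invariants and is semi-Hamiltonian in each of the following cases.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] It has at most two linearly degenerate fields and admits a nondegenerate higher symmetry.
\item[\rm(b)] More generally, it admits a higher symmetry for which at least $n-2$ genuinely nonlinear fields are active.
\item[\rm(c)] It has three components and at most one linearly degenerate field, and it admits any higher symmetry.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (a) and~(b), every triple contains an active genuinely nonlinear field.
In case~(c), the only triple contains an active field but does not contain two linearly degenerate ones.
By Proposition~\ref{pro:Resonance}, there are no resonant triples.
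\end{proof}

\begin{remark}\label{rem:Sharp}
The bounds in (a) and~(b) are sharp.
For (b), adjoin $n-3$ uncoupled equations $v_t+vv_x=0$, each with the symmetry $v_{xx}/v_x^2$, to a three-component system that is not semi-Hamiltonian.

For (a), take the hydrodynamic form of the three-wave system \cite{Ferapontov1993,Tsarev1993}.
Its unknown is $g\in\mathrm{SO}(3)$, and it reads
\[
(g_tg^{-1})_{ab}=\frac{\beta_a-\beta_b}{\alpha_a-\alpha_b}\,(g_xg^{-1})_{ab}
\]
with generic constants $\alpha_a$ and~$\beta_a$.
The velocities are constant, and the eigenvector fields span $\mathfrak{so}(3)$, so there are no Riemann invariants.
The third-order flows of the three-wave hierarchy give symmetries whose leading coefficients are $(\gamma_a-\gamma_b)/(\alpha_a-\alpha_b)^3$ with arbitrary constants~$\gamma_a$.
\end{remark}

\section{Integrability from one higher conservation law}\label{sec:OneCL}

\begin{theorem}\label{thm:OneCL}
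Suppose that the $i$th field is genuinely nonlinear and is active for a higher cosymmetry.
Then $K^i_{jk}=0$ for all $j,k$. If the system is diagonalizable, then also $T^i_{jk}=0$ for all $j,k$.
In particular, a genuinely nonlinear strictly hyperbolic system with a nondegenerate higher conservation law is semi-Hamiltonian.
\end{theorem}

\begin{proof}
Put $g=\ln|h_i|$, so that $\B_ig=\lambda_i$ by~\eqref{eq:h}.
Since $\lambda_i$ involves~$p^i$, the order~$s$ of~$g$ is positive by~(O2).
By~(O1), $\p g/\p u_s=\mu e^i$ with $\mu\ne0$.

Substitute the formal solution from Section~\ref{sec:OneSym} into $\B_ig=\lambda_i$.
The coefficient of~$\epsilon$ gives
\[
\B_i(g'\phi)=\lambda_i'\phi-(\p_\phi V^i)\D_xg=O(z).
\]
The leading term of $\B_i$ on series with phase~$S$ is $z(V^i-V^j)\xi$, so $g'\phi=O(1)$.
Similarly, $g'\psi=O(1)$.
In view of these estimates and the linearity of $\lambda_i$ in~$u_x$, the coefficient of $\epsilon\tilde\epsilon$ gives
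$\B_i\big(g'\chi+g''(\phi,\psi)\big)=O(z)$.
As $L\not\equiv0$, it follows that
\[
g'\chi+g''(\phi,\psi)=O(1).
\]
If $s-\nu\geqslant1$, the coefficient of $z^{s-\nu}$ in this series vanishes.
We multiply it by~$L$ and evaluate at~$o$, and Lemma~\ref{lem:Pole} gives $\mu(\xi+\zeta)^s\kappa\alpha\beta=0$.
Thus $\kappa=0$.

It remains to consider a system in Riemann invariants with $s=1$.
Then $g=g(t,x,r,p)$, where $p=p^i$, and $\lambda_i=(m-1)\D_xV^i+2V^i_ip$.
Since $\B_ip=-p\D_xV^i$, the function $\tilde g=g+(m-1)\ln|p|$ satisfies $\B_i\tilde g=2V^i_ip$.
By~(O2) we have $\tilde g_p\ne0$.
The coefficient of $p^j$ with $j\ne i$ gives $(\p_j+\Gamma_{ij}p\p_p)\tilde g=0$.
Commuting two such operators, we obtain $(\p_j\Gamma_{ik}-\p_k\Gamma_{ij})p\tilde g_p=0$, and hence $T^i_{jk}=0$.
\end{proof}

\section{Generalized hodograph transformation}\label{sec:Hodograph}

In Sections~\ref{sec:Hodograph}--\ref{sec:AllCL}, the system is an arbitrary semi-Hamiltonian system~\eqref{eq:Diagonal}, and we work where all $p^i=r^i_x$ are nonzero.
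We first recall the linear systems of Darboux and Tsarev~\cite{Tsarev1991}.
Choose nonvanishing functions $H_i(r)$ with $\p_jH_i=\Gamma_{ij}H_i$ for $j\ne i$, and put $b_{ij}=\Gamma_{ij}H_i/H_j$ and $b_{ii}=0$.
The conditions $T^i_{jk}=0$ mean that both matrices $c=b$ and $c=b^\T$ satisfy the Darboux equations
\begin{gather}\label{eq:Darboux}
\p_kc_{ij}=c_{ik}c_{kj}\qquad\text{for distinct }i,j,k.
\end{gather}
We denote by $\mathcal L(c)$ both the system
\[
\p_jZ_i=c_{ij}Z_j,\qquad i\ne j,
\]
and its space of local solutions.
The tuples $(H_i)$ and $(H_iV^i)$ belong to~$\mathcal L(b)$.
For $Z\in\mathcal L(b^\T)$ and $Y\in\mathcal L(b)$, the form $\langle Z,Y\rangle=\sum_iZ_iY_i\,\dd r^i$ is closed.

Let $\p=\p_1+\dots+\p_n$ and let $E_j$ be the diagonal matrix units.
Then $\mathcal L(c)$ can be written as
\begin{gather}\label{eq:M}
\p_jZ=M_j(c)Z,\qquad M_j(c)=E_j\p+[c,E_j].
\end{gather}
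The equations~\eqref{eq:Darboux} are equivalent to $\p_iM_j-\p_jM_i=[M_i,M_j]$.
By the Cauchy--Kovalevskaya theorem, applied in one variable after another, $\mathcal L(c)$ has a unique solution with arbitrary data on a line of direction $(1,\dots,1)$.

Put $Z_{i,k}=\p_i^kZ_i$, and call $k$ the order of~$Z_{i,k}$.
For $j\ne i$, the derivative $\p_jZ_{i,k}=\p_i^k(c_{ij}Z_j)$ is a linear combination of~$Z_j$ and the $Z_{i,l}$ with $l<k$.
Hence every derivative of~$Z$ is a linear combination of the~$Z_{i,k}$, and $\p^kZ_i=Z_{i,k}$ up to terms of lower order.
In particular, finitely many of the $Z_{i,k}$ can be prescribed arbitrarily at a point.

If $r(t,x)$ solves~\eqref{eq:Diagonal} and $Z\in\mathcal L(c)$, then the composition $Z\circ r$ satisfies
\begin{gather}\label{eq:Restricted}
\B_iZ_i=\sum_{j\ne i}(V^i-V^j)p^jc_{ij}Z_j,\qquad i=1,\dots,n.
\end{gather}

\begin{lemma}\label{lem:Cauchy}
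For each solution $r(t,x)$, the map $Z\mapsto Z\circ r$ is a bijection from germs of solutions of $\mathcal L(c)$ to germs of solutions of~\eqref{eq:Restricted}.
The functions $Z_{i,k}\circ r$ are found from $Z\circ r$ by the recursion
$p^iZ_{i,k+1}=\D_xZ_{i,k}-\sum_{j\ne i}p^j\p_jZ_{i,k}$.
\end{lemma}

\begin{proof}
A change $r^i\mapsto\tilde r^i(r^i)$ turns the curve $x\mapsto r(t_0,x)$ into a line of direction $(1,\dots,1)$ and preserves the form of~$\mathcal L(c)$.
Thus solutions of both systems correspond bijectively to their values on this curve.
The recursion is the chain rule.
\end{proof}

Let $\mathcal M(c)$ be the space of tuples of \emph{differential functions} that satisfy~\eqref{eq:Restricted}.
The determining equations for symmetries and cosymmetries are
\[
\B_iF^i+p^i\sum_jV^i_jF^j=0,\qquad \B_i\gamma_i+\gamma_i\D_xV^i-\sum_j\gamma_jp^jV^j_i=0.
\]
Since $\B_ip^i=-p^i\D_xV^i$ and $\B_iH_i=-H_i\sum_{j\ne i}V^i_jp^j$, the substitutions
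\begin{gather}\label{eq:Identification}
F^i=-p^iZ_i/H_i,\qquad \gamma_i=-H_iZ_i
\end{gather}
identify symmetries with $\mathcal M(b)$ and cosymmetries with $\mathcal M(b^\T)$, respectively.

The scaling symmetry corresponds to the element
\begin{gather}\label{eq:X}
X_i=H_i(r)\big(x-V^i(r)t\big)
\end{gather}
of $\mathcal M(b)$.
By Lemma~\ref{lem:Cauchy}, on each solution it extends to an element of~$\mathcal L(b)$, which we also denote by~$X$.
Then \eqref{eq:X} is Tsarev's hodograph formula.
The $X_{i,k}$ are differential functions of order~$k$, and the recursion gives
\begin{gather}\label{eq:Xk}
X_{i,1}=\frac{H_i}{p^i}+x\p_iH_i-t\p_i(H_iV^i),\qquad
\frac{\p X_{i,k}}{\p r^j_k}=-\frac{\delta_{ij}H_i}{(p^i)^{k+1}},\quad k\geqslant1.
\end{gather}

The Jacobian matrix of the equations $X_i(r)-H_i(x-V^it)=0$ with respect to~$r$ is $\diag(H_i/p^i)$.
Replacing $X$ by $X+\epsilon Y$ with $Y\in\mathcal L(b)$ therefore gives a family $r_\epsilon$ of solutions of~\eqref{eq:Diagonal}.
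Its derivative at $\epsilon=0$ is the evolutionary vector field~$\delta_Y$ with $\delta_Yr^i=-p^iY_i/H_i$. We have
\begin{gather}\label{eq:Triangular}
\delta_Yr^i_k=-(p^i)^{k+1}Y_{i,k}/H_i+(\text{terms of lower order in }Y).
\end{gather}
Thus $\D_t$, $\D_x$ and the fields $\delta_Y$ span the tangent spaces of each finite jet space.

Let $Z\in\mathcal M(c)$, and let $r$ be the solution corresponding to~$X$.
Denote by $\hat Z[X]\in\mathcal L(c)$ the extension of $Z[r]$ given by Lemma~\ref{lem:Cauchy}.
By that lemma, $Z_{;j}:=(\p_j\hat Z[X])\circ r$ is a tuple of differential functions.
Differentiating the identity $\hat Z[X+\epsilon Y]\circ r_\epsilon=Z[r_\epsilon]$, we obtain
\begin{gather}\label{eq:Nabla}
\nabla_YZ:=\delta_YZ-\sum_j(\delta_Yr^j)Z_{;j}=\Big(\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}\hat Z[X+\epsilon Y]\Big)\circ r.
\end{gather}
The first expression shows that $\nabla_YZ$ is linear in finitely many $Y_{i,k}$, with differential functions as coefficients.
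The second shows that $\nabla_YZ\in\mathcal M(c)$, that $\nabla_YX=Y$, and that the operators $\nabla_Y$ commute with each other.

\begin{lemma}\label{lem:Flat}
If $Z\in\mathcal M(c)$ and $\nabla_YZ=0$ for all~$Y$, then $Z$ depends only on~$r$ and belongs to~$\mathcal L(c)$.
\end{lemma}

\begin{proof}
The form $\dd Z-\sum_jZ_{;j}\dd r^j$ on the jet space vanishes on $\D_t$, $\D_x$ and all~$\delta_Y$, so it is zero.
Hence $Z=Z(r)$ and $\p_jZ_i=(Z_i)_{;j}=c_{ij}Z_j$ for $j\ne i$.
\end{proof}

\section{Generalized symmetries and cosymmetries}\label{sec:AllSym}

Our description uses three kinds of linear differential operators, all with coefficients depending only on~$r$.

First, let $\mathcal R(c)$ be the space of operators that map solutions of $\mathcal L(b)$ to solutions of~$\mathcal L(c)$.
By~\eqref{eq:M}, its elements can be written uniquely as matrix operators in~$\p$, and they are characterized by
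\begin{gather}\label{eq:Intertwine}
R=U_0\p^m+\dots+U_m,\qquad \p_jR=M_j(c)R-RM_j(b),\quad j=1,\dots,n,
\end{gather}
where $\p_j$ acts on the coefficients of~$R$.

Second, we call the $a$th field \emph{exceptional} if there is an expression
\[
I_aY=Y_{a,N}+\sum_{k<N}\iota_k(r)Y_{a,k}
\]
that depends only on~$r^a$ for every $Y\in\mathcal L(b)$.
We then take $N$ minimal and put $J_a^k=\p_a^kI_aX$. These are differential functions.
Such characteristic integrals are tied to the termination of Laplace sequences~\cite{Agafonov}, but we do not use this fact.

Third, suppose that some nonzero operator in~$\p_a$ maps every function of~$r^a$ to a solution of~$\mathcal L(c)$.
We then denote by~$P_a$ one of minimal order.

\begin{theorem}\label{thm:AllSym}
For any semi-Hamiltonian system and for $c=b$ or $c=b^\T$, the space $\mathcal M(c)$ consists of the tuples
\begin{gather}\label{eq:AllSym}
Z=Z^0(r)+RX+\sum_aP_a\,\Omega_a(r^a,J_a^0,J_a^1,\dots).
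\end{gather}
Here $Z^0\in\mathcal L(c)$ and $R\in\mathcal R(c)$. The sum is over the exceptional fields for which $P_a$ exists, the $\Omega_a$ are arbitrary functions of finitely many arguments, and $\p_a$ acts on them as $(p^a)^{-1}\D_x$.
Through~\eqref{eq:Identification}, this gives all generalized symmetries and all cosymmetries of the system.
\end{theorem}

Every tuple~\eqref{eq:AllSym} is the restriction of a solution of $\mathcal L(c)$, so it belongs to $\mathcal M(c)$.
We prove the converse after three lemmas.

For each $a$, the system $\mathcal L(b)$ has a formal solution $\Psi^a=e^{zr^a}\sum_{k\geqslant0}\Psi^{(k)}z^{-k}$ with $\Psi^{(0)}=e_a$.
Indeed, the conditions on the coefficients are
\[
\Psi_i^{(k+1)}=b_{ia}\Psi_a^{(k)}-\p_a\Psi_i^{(k)}\quad(i\ne a),\qquad
\p_j\Psi^{(k)}_i=b_{ij}\Psi^{(k)}_j\quad(j\ne a,i).
\]
Suppose that the second set holds at the level~$k$, and define $\Psi_i^{(k+1)}$ for $i\ne a$ by the first set.
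By~\eqref{eq:Darboux}, these functions satisfy the second set at the level $k+1$.
The remaining equations for $\Psi_a^{(k+1)}$ are then compatible, again by~\eqref{eq:Darboux}.

Let $\Lambda$ be the space of linear forms $\vartheta=\sum\vartheta^{ik}Y_{i,k}$ over the field of quotients of differential functions.
Let $\Lambda_a$ be the subspace of forms that vanish on $\Psi^j$ for all $j\ne a$.
It is preserved by $\D_t$ and~$\D_x$.

\begin{lemma}\label{lem:Lambda}
A form that vanishes on all $\Psi^a$ is zero, and the sum of the $\Lambda_a$ is direct.
If the $a$th field is exceptional, the forms $\p_a^kI_aY$, $k\geqslant0$, are a basis of~$\Lambda_a$. Otherwise $\Lambda_a=0$.
\end{lemma}

\begin{proof}
Let $k$ be maximal with $\vartheta^{jk}\ne0$.
Since $\p_i^l\Psi^j_i=O(z^{-1})$ for $i\ne j$, we have $\vartheta(\Psi^j)=e^{zr^j}(\vartheta^{jk}z^k+\cdots)\ne0$.
This proves the first claim, and it shows that the forms in $\Lambda_a$ involve only the~$Y_{a,k}$.

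The subspace $\Lambda_a$ is defined by linear equations whose coefficients depend only on~$r$.
Hence it is spanned by forms with such coefficients, and the set of these forms is preserved by all~$\p_j$.
If $\Lambda_a\ne0$, choose among them a monic form~$I$ of minimal order.
For $j\ne a$, the form $\p_jI$ lies in~$\Lambda_a$ and has lower order in the $Y_{a,k}$, so it vanishes.
The forms $\p_a^kI$ are monic and have all orders starting from that of~$I$, so they are a basis of~$\Lambda_a$.
Conversely, a form annihilated by all $\p_j$ with $j\ne a$ lies in~$\Lambda_a$, because $\p_j$ is injective on series with phase~$r^j$.
Thus $I=I_a$.
\end{proof}

Let $\mathcal I_a$ be the set of differential functions~$g$ with $\B_ag=0$.
On each solution, such a function is a function of~$r^a$, with derivative $g_{;a}=(p^a)^{-1}\D_xg\in\mathcal I_a$.
As in~\eqref{eq:Nabla}, the expression $\nabla_Yg:=\delta_Yg-(\delta_Yr^a)g_{;a}$ is the variation of this function of~$r^a$.
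Therefore $\nabla_Yg\in\mathcal I_a$ and $\nabla_YJ_a^k=\p_a^kI_aY$.

\begin{lemma}\label{lem:Integrals}
The set $\mathcal I_a$ consists of the functions of~$r^a$ and, if the $a$th field is exceptional, of finitely many~$J_a^k$.
These arguments are functionally independent, and
\[
\nabla_Yg=\sum_k\frac{\p g}{\p J_a^k}\,\p_a^kI_aY.
\]
\end{lemma}

\begin{proof}
Let $g\in\mathcal I_a$.
The linear form $Y\mapsto\nabla_Yg$ is annihilated by~$\B_a$, and $\B_a$ is injective on series with phase $r^j$ for $j\ne a$.
Hence this form lies in~$\Lambda_a$, so $\nabla_Yg=\sum_kg_k\p_a^kI_aY$.
Evaluating on $\D_t$, $\D_x$ and all~$\delta_Y$, we find
\[
\dd g=g_{;a}\,\dd r^a+\sum_kg_k\big(\dd J_a^k-J_a^{k+1}\dd r^a\big).
\]
The forms in parentheses vanish on~$\D_x$ and are independent on the fields~$\delta_Y$, while $\dd r^a(\D_x)\ne0$.
\end{proof}

By an \emph{$a$-driver} we mean an operator $P=\sum_{k\leqslant N}\pi_k\p_a^k$ such that $Pf\in\mathcal M(c)$ for every function $f(r^a)$.
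Here the $\pi_k$ are tuples of arbitrary differential functions.

\begin{lemma}\label{lem:Driver}
If a nonzero $a$-driver exists, then $P_a$ exists and can be normalized to have the leading coefficient~$e_a$.
Every $a$-driver equals $P_a\circ q$ for a unique scalar operator~$q$ in~$\p_a$ with coefficients in~$\mathcal I_a$.
\end{lemma}

\begin{proof}
Substitute $Pf$ into~\eqref{eq:Restricted}.
The coefficients of $f^{(N+1)}$ show that $\pi_N=ge_a$, and the coefficient of $f^{(N)}$ in the $a$th equation shows that $g\in\mathcal I_a$.
Drivers can be composed on the right with $\p_a$ and with multiplication by elements of~$\mathcal I_a$.
Hence there is a nonzero driver~$P$ of minimal order~$N$ with $\pi_N=e_a$.
By Euclidean division, every driver is uniquely of the form $P\circ q$.

It remains to show that the coefficients of~$P$ depend only on~$r$.
Put $Z=Pf$. Then $Z_a=f^{(N)}+\pi f^{(N-1)}+\cdots$, and the other components have order less than~$N$ in~$f$.
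Modulo terms of order less than~$N$,
\[
\delta_YZ_a=(\delta_Yr^a)\big(f^{(N+1)}+\pi f^{(N)}\big),\qquad (Z_a)_{;a}=f^{(N+1)}+\pi f^{(N)},\qquad (Z_a)_{;j}=0\quad(j\ne a).
\]
Thus $f\mapsto\nabla_Y(Pf)$ is a driver whose $a$th component has order less than~$N$.
By minimality it is zero.
Lemma~\ref{lem:Flat} now shows that $Pf$ depends only on~$r$ and lies in $\mathcal L(c)$ for every~$f$. So we can take $P_a=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AllSym}]
Let $Z\in\mathcal M(c)$ and put $Q(Y,\tilde Y)=\nabla_Y\nabla_{\tilde Y}Z$.
The components of~$Q$ are symmetric elements of $\Lambda\otimes\Lambda$.
Since the $Y_{i,k}$ and $\tilde Y_{i,k}$ are arbitrary, $Q$ satisfies~\eqref{eq:Restricted} identically in them, and we may substitute formal solutions.

\emph{Step 1: splitting the second derivative.}
Take $Y=\Psi^a(z)$ and $\tilde Y=\Psi^j(\tilde z)$ with $a\ne j$.
If the resulting series is nonzero, consider its part $Q^{\rm top}$ of highest total degree in $(z,\tilde z)$.
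The system~\eqref{eq:Restricted} gives
\[
\big((V^i-V^a)p^az+(V^i-V^j)p^j\tilde z\big)Q_i^{\rm top}=0,\qquad i=1,\dots,n.
\]
The first factor is nonzero for every~$i$. Hence $Q(\Psi^a,\Psi^j)=0$.

It follows that each coefficient of the series $Q_i(\Psi^a,\cdot)$ lies in~$\Lambda_a$.
By Lemma~\ref{lem:Lambda}, the coefficients of $\Psi^1,\dots,\Psi^n$ span the dual of any finite-dimensional subspace of~$\Lambda$.
So the second tensor factors of~$Q_i$ lie in $\bigoplus_a\Lambda_a$, and by symmetry so do the first ones.
Evaluation at $\Psi^a$ is injective on~$\Lambda_a$, so $Q(\Psi^a,\Psi^j)=0$ also excludes the terms in $\Lambda_a\otimes\Lambda_j$ with $a\ne j$.
Therefore
\[
Q=\sum_aQ^a(I_aY,I_a\tilde Y),
\]
where the sum is over the exceptional fields and $Q^a(f,\tilde f)$ is a bidifferential operator in two functions of~$r^a$.
Since $\D_t$ and $\D_x$ preserve each $\Lambda_a\otimes\Lambda_a$, every $Q^a(f,\tilde f)$ satisfies~\eqref{eq:Restricted} for arbitrary $f$ and~$\tilde f$.

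\emph{Step 2: removing the nonlinear part.}
For fixed~$\tilde f$, the operator $Q^a(\cdot,\tilde f)$ is an $a$-driver.
If $Q^a\ne0$, Lemma~\ref{lem:Driver} gives
\[
Q^a(f,\tilde f)=P_a\sum_{k,l}q_a^{kl}f^{(k)}\tilde f^{(l)},\qquad q_a^{kl}\in\mathcal I_a.
\]
Here we used that Euclidean division is linear and differential in~$\tilde f$, and that the jet of $\tilde f$ is arbitrary.
The coefficients of $P_a$ depend only on~$r$, so $\nabla_YP_ag=P_a\nabla_Yg$ for $g\in\mathcal I_a$.
The third derivative $\nabla_Y\nabla_{\tilde Y}\nabla_{\bar Y}Z$ is totally symmetric.
Its parts for different~$a$ lie in the independent spaces $\Lambda_a^{\otimes3}$, and $P_a$ is injective on multilinear forms.
By Lemma~\ref{lem:Integrals}, both $q_a^{kl}$ and $\p q_a^{kl}/\p J_a^s$ are therefore symmetric in their indices.
Applying the Poincar\'e lemma twice, we find $\Omega_a\in\mathcal I_a$ with $q_a^{kl}=\p^2\Omega_a/\p J_a^k\p J_a^l$.
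After subtracting $\sum_aP_a\Omega_a$ from~$Z$, we may assume that $Q=0$.

\emph{Step 3: the affine part.}
Now Lemma~\ref{lem:Flat} shows that $\nabla_YZ=\sum R^{ik}Y_{i,k}$ depends only on~$r$ and lies in $\mathcal L(c)$ for every~$Y$.
Since the $Y_{i,k}$ are arbitrary, the coefficients $R^{ik}$ depend only on~$r$.
Thus $\nabla_YZ=RY$ with $R\in\mathcal R(c)$.
Finally, $\nabla_Y(Z-RX)=0$, and Lemma~\ref{lem:Flat} gives $Z-RX=Z^0(r)$.
\end{proof}

\section{Conservation laws}\label{sec:AllCL}

We regard $\langle Z,Y\rangle$ as a horizontal form by substituting $\dd r^i=p^i(\dd x-V^i\dd t)$.
For $R\in\mathcal R(b^\T)$, let $R^\dagger$ be its formal adjoint with respect to~$\p$.
Since $M_j(b^\T)=-M_j(b)^\dagger$, the equations~\eqref{eq:Intertwine} show that $R^\dagger\in\mathcal R(b^\T)$. Moreover,
\begin{gather}\label{eq:Green}
\langle RY,\tilde Y\rangle-\langle R^\dagger\tilde Y,Y\rangle=\dd\beta(Y,\tilde Y)
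\end{gather}
for a bilinear differential expression~$\beta$.
Indeed, choose $\beta$ so that both sides agree on the vector field~$\p$.
Their difference is a closed form that vanishes on~$\p$, so its coefficients are annihilated by~$\p$.
Being bilinear in the jets of $Y$ and~$\tilde Y$, they are zero.

\begin{theorem}\label{thm:AllCL}
The local conservation laws of any semi-Hamiltonian system are exactly those represented by the forms
\begin{gather}\label{eq:AllCL}
\langle Z^0,X\rangle+\tfrac12\langle RX,X\rangle+\sum_a\Theta_a(r^a,J_a^0,J_a^1,\dots)\,\dd r^a.
\end{gather}
Here $Z^0\in\mathcal L(b^\T)$, the operator $R\in\mathcal R(b^\T)$ is self-adjoint, the sum is over the exceptional fields, and the $\Theta_a$ are arbitrary functions of finitely many arguments.
The first summand represents a hydrodynamic conservation law.
\end{theorem}

\begin{proof}
All these forms are closed.
The first summand equals $x\,\dd\rho-t\,\dd\sigma$, where $\dd\rho=\sum_iZ^0_iH_i\dd r^i$ and $\dd\sigma=\sum_iZ^0_iH_iV^i\dd r^i$.
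Thus it is equivalent to $-(\rho\,\dd x-\sigma\,\dd t)$.

For forms linear in~$Y$, we write $\equiv$ if their $\dd x$-components differ by an element of $\D_x\Lambda$.
By~\eqref{eq:Identification}, the characteristic of a conservation law~$\omega$ is the element $Z\in\mathcal M(b^\T)$ such that $\delta_Y\omega\equiv\langle Z,Y\rangle$.
This condition determines $Z$, because $\D_x$ raises the order of every nonzero element of~$\Lambda$.
We also use Cartan's formula. If $\omega$ is the pullback by~$r$ of a closed form $\hat\omega[X]$, then
\begin{gather}\label{eq:Cartan}
\delta_Y\omega=r^*\Big(\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}\hat\omega[X+\epsilon Y]\Big)+\dd\big(\hat\omega[X](\delta_Yr)\big).
\end{gather}

\emph{Step 1: a homothety.}
Fix a solution whose jets lie in the domain under consideration, and let $X^0\in\mathcal L(b)$ correspond to it.
Put $\Xi=X-X^0\in\mathcal M(b)$ and $X^s=X^0+s(X-X^0)$.
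The symmetry $\delta_\Xi$ generates the homotheties $X\mapsto X^s$, while $\delta_Y$ generates translations. Hence $[\delta_Y,\delta_\Xi]=\delta_Y$.
If $\omega$ has the characteristic~$Z$, then \eqref{eq:Cartan} gives
\[
\delta_Y\delta_\Xi\omega=\delta_\Xi\delta_Y\omega+\delta_Y\omega\equiv\langle\nabla_\Xi Z+Z,Y\rangle.
\]
Thus $\delta_\Xi\omega$ has the characteristic $\nabla_\Xi Z+Z$.
If this vanishes, then $\frac{\dd}{\dd s}\big(s\hat Z[X^s]\big)=0$, and so $\hat Z[X]=0$ for $X$ near~$X^0$.
We conclude that $\delta_\Xi$ is injective on conservation laws.

\emph{Step 2: reconstruction from the characteristic.}
Let $\omega$ be any conservation law.
Its characteristic~$Z$ has the form~\eqref{eq:AllSym}, so $\hat Z[X]$ is a differential expression in~$X$.
Therefore the pullback $\omega_0$ of the closed form
\[
\hat\omega_0[X]=\int_0^1\langle\hat Z[X^s],X-X^0\rangle\,\dd s
\]
is a local conservation law.
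We have $\frac{\dd}{\dd s}\hat\omega_0[X^s]=\langle\hat Z[X^s],X-X^0\rangle$.
By~\eqref{eq:Cartan}, $\delta_\Xi\omega_0$ is equivalent to $\langle Z,\Xi\rangle$, and so is $\delta_\Xi\omega$.
By Step~1, $\omega$ is equivalent to
\[
\omega_0=\big\langle Z^0+\tfrac12R(X+X^0),X-X^0\big\rangle+\sum_a\langle P_a\bar\Omega_a,\Xi\rangle,\qquad
\bar\Omega_a=\int_0^1\Omega_a[X^s]\,\dd s\in\mathcal I_a.
\]

\emph{Step 3: normal form.}
Closed forms that depend only on~$r$ are trivial conservation laws.
Using this and~\eqref{eq:Green}, we reduce the first term of~$\omega_0$ to the first two summands of~\eqref{eq:AllCL}.
The new $Z^0$ is $Z^0+\frac12(R-R^\dagger)X^0$, and the new $R$ is $\frac12(R+R^\dagger)$.

For the remaining terms, let $f$ be a function of~$r^a$ and expand $\langle P_af,Y\rangle$ in the coframe $(\dd r^a,\dd t)$.
Integration by parts brings it, modulo the differential of a bilinear expression, to the form
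\[
f\,\vartheta\,\dd r^a+\tau\,\dd t,\qquad \tau=\sum_kf^{(k)}\tau_k,\qquad \vartheta,\tau_k\in\Lambda.
\]
Closedness means that $(p^a)^{-1}\D_x\tau=f\,\B_a\vartheta$.
Considering the highest derivative of~$f$, we get $\tau=0$, and then $\B_a\vartheta=0$.
Now substitute $f=\bar\Omega_a$ and $Y=\Xi$.
This shows that $\langle P_a\bar\Omega_a,\Xi\rangle$ is equivalent to $\Theta_a\dd r^a$ with $\Theta_a=\bar\Omega_a\vartheta(\Xi)\in\mathcal I_a$.
Lemma~\ref{lem:Integrals} completes the proof.
\end{proof}

\begin{corollary}\label{cor:Generic}
Suppose that a semi-Hamiltonian system has no exceptional fields.
Then its algebra of generalized symmetries is the semidirect sum of $\mathcal R(b)$ and the abelian ideal $\mathcal L(b)$.
Its space of conservation laws is the direct sum of $\mathcal L(b^\T)$ and the space of self-adjoint elements of $\mathcal R(b^\T)$.
\end{corollary}

\begin{proof}
The tuple $Z=Z^0+RX$ determines~$R$ through $\nabla_YZ=RY$, and hence it determines~$Z^0$.
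For $c=b$, it acts on $\mathcal L(b)$ as an affine vector field, which gives the commutation relations.
For $c=b^\T$ and self-adjoint~$R$, it is the characteristic of~\eqref{eq:AllCL}, by \eqref{eq:Green} and~\eqref{eq:Cartan}.
\end{proof}

\begin{remark}
For the drift flux model~\eqref{eq:Drift} we have $H=(e^{-r^2/2},e^{r^1/2},e^{r^1-r^2})$ and $b_{13}=b_{23}=0$.
The third field is exceptional, with $I_3Y=\p_3Y_3$ and $J_3^0=e^{r^1-r^2}/r^3_x$, and $P_3=e_3$ for $c=b$.
The last summands in \eqref{eq:AllSym} and~\eqref{eq:AllCL} give the symmetries $\Omega\p_{r^3}$ and the densities $e^{r^1-r^2}\Omega$ of~\cite{OBPS1}, where $\Omega$ depends on the functions $(e^{r^2-r^1}\D_x)^kr^3$.
The other summands account for the objects that are derived from the Klein--Gordon equation in~\cite{OBPS2}.
\end{remark}

\section{Classification of systems with higher symmetries}\label{sec:Classification}

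Write $M_j=M_j(b)$ and $N_j=[b,E_j]$.
For $R\in\mathcal R(b)$, the equations~\eqref{eq:Intertwine} are the Lax equations
\begin{gather}\label{eq:Lax}
\p_jR=[M_j,R],\qquad R=U_0\p^m+U_1\p^{m-1}+\dots+U_m.
\end{gather}
For $m\geqslant2$, the coefficients of $\p^{m+1}$, $\p^m$ and $\p^{m-1}$ give
\begin{gather}
[E_j,U_0]=0,\qquad \p_jU_0=E_j\p U_0+\big[E_j,U_1-[b,U_0]\big],\label{eq:U0}\\
\p_jU_1=E_j\p U_1+[E_j,U_2]+[N_j,U_1]-mU_0\,\p N_j.\label{eq:U1}
\end{gather}
The equations~\eqref{eq:U0} say that $U_0=\diag(\varphi_a(r^a))$ and that the off-diagonal part of~$U_1$ is $[b,U_0]$.
By~\eqref{eq:Identification} and~\eqref{eq:Xk}, the tuple $RX$ then gives a symmetry of order~$m$ with
\begin{gather}\label{eq:fphi}
f_a=\varphi_a(r^a)/(p^a)^m.
\end{gather}

\begin{theorem}\label{thm:Recursion}
Suppose that a semi-Hamiltonian system has a symmetry of order $m\geqslant2$.
Then $\mathcal R(b)$ contains an operator~$R$ of order~$m$ whose coefficients $\varphi_a$ are nonzero exactly for the active fields.
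It defines a local recursion operator, and $R^kX$ is a symmetry of order $km$ for each $k\geqslant1$.
In particular, in every case of Theorem~\ref{thm:OneSym}, one higher symmetry implies infinitely many.
\end{theorem}

\begin{proof}
Let $Z\in\mathcal M(b)$ correspond to the symmetry.
Fix a solution $r^0$ along which the nonzero $f_a$ do not vanish, and let $X^0\in\mathcal L(b)$ correspond to it.
By Theorem~\ref{thm:AllSym}, the formula $RY=\frac{\dd}{\dd\epsilon}\big|_{\epsilon=0}\hat Z[X^0+\epsilon Y]$ defines an element of~$\mathcal R(b)$.
Along~$r^0$, the equations \eqref{eq:Identification}, \eqref{eq:Triangular} and~\eqref{eq:Nabla} give
\[
(RY)_a=f_a(p^a)^mY_{a,m}+(\text{terms of lower order}).
\]
Thus $R$ has order at least~$m$, and its leading coefficient has the form $\diag(\varphi_a(r^a))$.
A function of $r^a$ that vanishes along~$r^0$ is zero, because $p^a\ne0$.
Hence the order of~$R$ is exactly~$m$, and $\varphi_a=f_a(p^a)^m$ along~$r^0$.
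By Lemma~\ref{lem:Cauchy}, $R$ acts on $\mathcal M(b)$ as a differential operator in~$\D_x$.
Its powers have the nonzero leading coefficients~$U_0^k$.
\end{proof}

\begin{theorem}\label{thm:Classification}
Let $m\geqslant2$.

{\rm(a)} Let $U_0$ be a constant diagonal matrix with distinct nonzero entries.
Prescribe arbitrary matrix functions $U_1,\dots,U_m$ on the line $r^1=\dots=r^n$, with $U_1$ having zero diagonal.
Then the equations~\eqref{eq:Lax}, with $b$ defined by $[b,U_0]=U_1$ and $b_{ii}=0$, have a unique local solution with these data, and $b$ satisfies~\eqref{eq:Darboux}.
Let $H,G\in\mathcal L(b)$ be such that the $H_i$ do not vanish and the ratios $V^i=G_i/H_i$ are distinct.
Then the system~\eqref{eq:Diagonal} is semi-Hamiltonian and has a nondegenerate symmetry of order~$m$.

{\rm(b)} Every strictly hyperbolic system~\eqref{eq:System} with at most two linearly degenerate fields and a nondegenerate symmetry of order~$m$ is locally obtained in this way, up to a change of dependent variables.
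\end{theorem}

\begin{proof}
We begin with two consequences of~\eqref{eq:U1} when $U_0$ is constant and the off-diagonal part of $U_1$ is $[b,U_0]$.
First, the matrix $[N_j,U_1]$ has zero diagonal. Hence
\begin{gather}\label{eq:DiagU1}
\p_j(U_1)_{aa}=\delta_{aj}\,\p(U_1)_{aa}.
\end{gather}
Second, for distinct $a,j,k$ the $(a,k)$ entry of~\eqref{eq:U1} is $(\varphi_k-\varphi_a)(\p_jb_{ak}-b_{aj}b_{jk})=0$.

(a) The equations~\eqref{eq:U0} hold identically, and \eqref{eq:DiagU1} preserves the zero diagonal of~$U_1$.
Thus \eqref{eq:Lax} defines $n$ evolution systems for $U_1,\dots,U_m$, with $\p$ as the spatial derivative.
These are the first flows of the matrix Gelfand--Dickey hierarchy \cite{Dickey,Wilson}.
Their sum is~$\p$, since $\sum_jM_j=\p$, and they imply~\eqref{eq:Darboux}.
Consequently $\p_iM_j-\p_jM_i=[M_i,M_j]$, and the flows commute.

Assign the weight $k$ to~$U_k$ and the weight one to~$\p$.
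The right-hand side of the equation for $\p_jU_k$ is a differential polynomial of weight $k+1$.
Hence each flow is a first-order Cauchy--Kovalevskaya system for the unknowns $\p^sU_k$ with $s+k\leqslant m$.
Solving $n-1$ of the commuting flows one after another gives the required solution. The last flow holds because the sum of all flows is~$\p$.

For $V^i=G_i/H_i$ and $j\ne i$ we find $V^i_j=(V^j-V^i)b_{ij}H_j/H_i$, that is, $\Gamma_{ij}=\p_jH_i/H_i$.
So the system is semi-Hamiltonian, and its matrix~$b$ is the given one.
By~\eqref{eq:fphi}, the symmetry $RX$ is nondegenerate.

(b) By Theorems~\ref{thm:OneSym} and~\ref{thm:Recursion}, the system is semi-Hamiltonian and has an operator $R\in\mathcal R(b)$ of order~$m$ with all $\varphi_a\ne0$.
A change $r^a\mapsto\tilde r^a(r^a)$ multiplies $\varphi_a$ by $(\dd\tilde r^a/\dd r^a)^m$.
We use it to make the $\varphi_a$ distinct constants and to move the base point to the origin.
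By~\eqref{eq:DiagU1}, the entry $(U_1)_{aa}$ then depends only on~$r^a$.
Replacing $H_a$ by $g_a(r^a)H_a$ conjugates $R$ by $\diag(g_a)$ and adds $-m\varphi_a\p_ag_a/g_a$ to this entry.
Hence we can make it zero.
Now $R$ is a solution of the kind described in~(a), and we take $G_i=H_iV^i$.
\end{proof}

The construction involves $mn^2-n$ arbitrary functions of one variable for~$R$, and $2n$ more for $H$ and~$G$.
The values $\p_iG_i$ at a point are arbitrary, so it yields genuinely nonlinear systems for all $n$ and~$m$.
By comparison, a general semi-Hamiltonian system depends on $n(n-1)$ functions of two variables~\cite{Tsarev1993}.

\section{Conclusions}\label{sec:Conclusions}

For strictly hyperbolic systems with at most two linearly degenerate fields, the symmetry approach to integrability now has a complete outcome.
One nondegenerate higher symmetry produces Riemann invariants, the semi-Hamiltonian property, a local recursion operator and a solution of the Lax equations~\eqref{eq:Lax}.
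Conversely, every such solution produces systems with higher symmetries.
For all semi-Hamiltonian systems, finding symmetries and conservation laws of arbitrary order reduces to finding the linear operators $R$, $I_a$ and~$P_a$ on the space of Riemann invariants.
The splitting found for the drift flux model in \cite{OBPS1,OBPS2}, into a part coming from a linear equation and a part with arbitrary functions, is thus a general phenomenon.

Several cases are not settled here.
Systems with a resonant triple of linearly degenerate fields can have nondegenerate higher symmetries, as Remark~\ref{rem:Sharp} shows, and we have not classified them.
For $n\geqslant4$, Proposition~\ref{pro:Resonance} restricts the degenerate higher symmetries of systems that are not semi-Hamiltonian, but it does not describe them.
We have also not parameterized the systems for which $\mathcal R(b^\T)$ contains a self-adjoint operator of a given order.
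Finally, our proofs use analyticity and strict hyperbolicity, so smooth coefficients and multiple velocities need separate arguments.

\end{document}
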